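# A Short Proof of the Nash Regret Bound for Congestion Games with Bandit Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Cui, Xiong, Fazel and Du that Frank–Wolfe with exploration has Nash regret $\mathrm{poly}(m,F)\,T^{5/6}$ with high probability in congestion games with $m$ players and $F$ facilities. We keep their algorithm and parameters, and treat bandit and semi-bandit feedback together. The proof never establishes that the payoff estimates are all accurate. A bad estimate can cause only a bounded loss, so a variance computation suffices. The resulting bound is sharper than the original, and other parameters give $T^{4/5}$ for the same algorithm. Separately, we shorten the analysis of their centralized algorithm and correct its bandit version.

## 1 Introduction

In a congestion game, each of $m$ players selects a subset of $F$ facilities, and the reward from a facility depends on how many players select it (Rosenthal, 1973). A player may have $2^F$ actions, so she cannot afford to learn about them one at a time.

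Cui et al. (2022) showed that players who see only their own rewards can still reach an approximate Nash equilibrium with polynomially many samples. We take this decentralized guarantee, their Theorem 2, as the main theorem of their paper, since it is the benchmark for the later work described in Section 2. Its proof uses nine lemmas. Most of them serve to show that every estimate, for every action, player and episode, is accurate at once. This raises a question:

> *Does a high-probability bound on Nash regret require uniformly accurate estimates?*

It does not, and without that requirement the proof takes two short lemmas and a telescoping sum. Table 1 lists the resulting bounds.

### 1.1 Main Novelties and Contributions

| Analysis | Semi-bandit feedback | Bandit feedback |
|---|---|---|
| Cui et al. (2022), Theorem 2 | $m^2F^{3/2}T^{5/6}+m^3F^2T^{2/3}$ | $m^2F^2T^{5/6}+m^3F^3T^{2/3}$ |
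| **Theorem 1** (same parameters) | $(m^2F+mF^{3/2})\,T^{5/6}$ | $(m^2F+mF^2)\,T^{5/6}$ |
| **Corollary 1** (new parameters) | $m^{6/5}F^{6/5}\,T^{4/5}$ | $m^{6/5}F^{7/5}\,T^{4/5}$ |

*Table 1: High-probability Nash regret of Frank–Wolfe with exploration after $T$ samples, up to constants and logarithms.*

**1. Concentration of losses instead of estimates.** The estimates matter only through the loss of the action they recommend, and this loss lies in $[0,F]$. We bound its mean by a variance and apply one exponential-moment bound to the total loss. This removes the bounds on the range of the estimators, both uses of Bernstein's inequality, and every union bound.

**2. A direct potential argument.** We read the update as a lazy best response and move the players one at a time. This replaces the $L_1$ smoothness analysis and the passage through the Frank–Wolfe gap. It also shows that exploration accumulates over episodes, which gives the rate $T^{4/5}$.

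**3. The centralized algorithm.** Section 5 is independent of the main proof. It reproves the semi-bandit half of Theorem 1 of Cui et al. It also shows that the bandit half fails as stated when players share a facility's random reward, and recovers the claimed rate after a small change to the algorithm. We do not treat their Markov extension.

### 1.2 Motivating Example

**Example 1 (Two Roads).** A driver chooses between two roads with rewards in $[0,1]$, taking the second with a small probability $p$. An importance-weighted sample for that road can be as large as $1/p$, and a confidence interval must account for this range. But however wrong her estimate is, the worst it can do is recommend the wrong road, which costs at most $1$. Losses of bounded size concentrate over many episodes.

## 2 Related Work

**Congestion Games.** The algorithm and estimators studied here are due to Cui et al. (2022). We know of no other proof of their theorem, as later papers analyze different algorithms. Panageas et al. (2023) and Dadi et al. (2024) obtain expected Nash regret of order $T^{4/5}$ by projected gradient methods, under semi-bandit and bandit feedback respectively. Their algorithms also give each player sublinear regret against arbitrary opponents, which we do not claim. Michou et al. (2026) prove last-iterate convergence in symmetric games with observed loads.

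**Potential Games.** Apart from the original, the closest argument is that of Dong et al. (2024). They combine smoothness with an in-expectation error bound for a recursive estimator, and obtain expected Nash regret of order $T^{4/5}$ for a Frank–Wolfe variant. They pass to a probability bound by Markov's inequality, which costs a factor $1/\delta$. Working with bounded losses costs only an additive term proportional to $\log(1/\delta)$. Etesami (2026) gives high-probability bounds for natural policy gradient in Markov $\alpha$-potential games.

**Techniques.** Our individual tools are standard. Telescoping the potential is the basis of the original proof too. Changing one player at a time also appears there and in Ding et al. (2022). Best response with inertia is a classical idea (Young, 2004; Marden et al., 2009). The trace computation in Lemma 2 is familiar from linear bandits (Dani et al., 2007), and the final step is Chernoff's method.

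## 3 Preliminaries

**Congestion Games.** Player $i\in[m]$ has a nonempty family $\mathcal A_i$ of subsets of $[F]$. For a joint action $\mathbf a$, let $n^f(\mathbf a)$ be the number of players using facility $f$. In each round the facilities draw fresh rewards in $[0,1]$, with means $r^f(n^f(\mathbf a))$ and a joint law that depends only on $\mathbf a$. Player $i$ receives the sum of the draws over $f\in a_i$, whose mean is $r_i(\mathbf a)\in[0,F]$.

**Nash Regret.** For a product policy $\pi=(\pi_1,\dots,\pi_m)$, put
$$V_i^\pi=\mathbb E_{\mathbf a\sim\pi}\,r_i(\mathbf a),\qquad G_i(\pi)=\max_{a\in\mathcal A_i}V_i^{a,\pi_{-i}}-V_i^\pi,\qquad G(\pi)=\sum_{i=1}^m G_i(\pi).$$

**Definition 1.** If $\pi^1,\dots,\pi^K$ are each played for $\tau$ rounds and $T=K\tau$, then
$$\text{Nash-Regret}(T)=\tau\sum_{k=1}^K\max_i G_i(\pi^k).$$

Each $G_i$ is nonnegative, so it suffices to bound $\tau\sum_kG(\pi^k)$.

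**The Potential.** Rosenthal's potential is $\Phi(\mathbf a)=\sum_f\sum_{n=1}^{n^f(\mathbf a)}r^f(n)\in[0,mF]$. The difference $\Phi(\mathbf a)-r_i(\mathbf a)$ is the same sum with player $i$ removed, so it does not depend on $a_i$. Hence $\Phi(\pi)=\mathbb E_{\mathbf a\sim\pi}\Phi(\mathbf a)$ satisfies
$$\Phi(\pi_i',\pi_{-i})-\Phi(\pi)=V_i^{\pi_i',\pi_{-i}}-V_i^\pi.\tag{1}$$

**Types of Feedback.** Under bandit feedback a player sees only her total reward. Under semi-bandit feedback she sees the draw of each facility she used. We write
$$B=F\quad\text{(bandit)},\qquad B=\sqrt F\quad\text{(semi-bandit)}.$$

## 4 Decentralized Algorithms for Congestion Games

The following is Algorithm 3 of Cui et al. (2022).

> **Algorithm 1: Frank–Wolfe with Exploration**
>
> **Input:** weights $\nu,\gamma\in(0,1]$, episode length $\tau$, initial policies $\pi_i^1$.
>
> In episode $k=1,\dots,K$, each player $i$:
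>
> 1. plays independent draws $a^1,\dots,a^\tau\sim\pi_i^k$;
> 2. forms an estimate $\hat g$ of the function $g(a)=V_i^{a,\pi^k_{-i}}$;
> 3. picks a policy $\tilde\pi_i^{k+1}$ supported on the maximizers of $\hat g$;
> 4. sets $\pi_i^{k+1}=(1-\gamma)\big(\nu\tilde\pi_i^{k+1}+(1-\nu)\pi_i^k\big)+\gamma\rho_i$.

The estimate $\hat g$ and the exploration policy $\rho_i$ depend on the feedback.

**Bandit Feedback.** Let $\phi(a)\in\{0,1\}^F$ be the indicator vector of $a$. Regard $\Sigma(\mu)=\mathbb E_{a\sim\mu}\,\phi(a)\phi(a)^\top$ as an operator on $W=\mathrm{span}\{\phi(a):a\in\mathcal A_i\}$. The policy $\rho_i$ is the G-optimal design, which minimizes $\max_a\phi(a)^\top\Sigma(\mu)^{-1}\phi(a)$ over $\mu$. With $y^t$ the total reward in round $t$,
$$\hat g(a)=\frac1\tau\sum_{t=1}^\tau\phi(a)^\top\Sigma(\pi_i^k)^{-1}\phi(a^t)\,y^t .$$

**Semi-bandit Feedback.** Choose at most $F$ actions that together cover all facilities available to player $i$, and let $\rho_i$ give each of them mass at least $1/(2F)$. With $y^{t,f}$ the draw of facility $f$ in round $t$ and $p_f=\mathbb P_{a\sim\pi_i^k}(f\in a)$,
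$$\hat g(a)=\sum_{f\in a}\hat\theta_f,\qquad \hat\theta_f=\frac1\tau\sum_{t=1}^\tau\frac{y^{t,f}\,\mathbf 1\{f\in a^t\}}{p_f}.$$

If $\pi_i^1$ leaves the estimate undefined in the first episode, any $\hat g$ may be used there.

**Lazy Best Response.** Put $\eta=\nu+\gamma-\nu\gamma$ and $\alpha=\gamma/\eta$. Step 4 is then
$$\pi_i^{k+1}=(1-\eta)\pi_i^k+\eta\sigma_i^k,\qquad \sigma_i^k=(1-\alpha)\tilde\pi_i^{k+1}+\alpha\rho_i.\tag{2}$$
A player thus keeps her old policy with weight $1-\eta$, and otherwise plays an $\alpha$-greedy response.

**Theorem 1.** *Run Algorithm 1 from any initial policies with the parameters of Cui et al.,*
$$\nu=\frac{B}{m\sqrt K},\qquad\gamma=\frac{B}{mK},\qquad\tau=K^2,$$
*where a weight exceeding $1$ is replaced by $1$. Under either type of feedback, for every $K\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$\text{Nash-Regret}(T)\le 4mF(m+B)\,T^{5/6}+mF\,T^{2/3}\log(e/\delta).$$

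**Remark 1.** Since $m+B\le2mB$, the first term is at most $8m^2F^2T^{5/6}$ under bandit feedback and $8m^2F^{3/2}T^{5/6}$ under semi-bandit feedback. Theorem 1 therefore contains both halves of Theorem 2 of Cui et al.

**Corollary 1.** *Let $K>m$. Run Algorithm 1 with $\pi_i^1=\rho_i$, $\gamma=1/K$, $\tau=\lceil B^2(K/m)^{3/2}\rceil$, and $\nu$ chosen so that $\eta=1/\sqrt{mK}$. With probability at least $1-\delta$,*
$$\text{Nash-Regret}(T)\le\big(7+\log(e/\delta)\big)\,mF\,(2mB^2)^{1/5}\,T^{4/5}.$$

Both statements are proved in Appendix A.

## 5 Centralized Algorithms for Congestion Games

In this section $\tau=1$, and the facilities draw their rewards independently, each from a law determined by its load. Let $\iota=2\log(4(m+1)K/\delta)$.

In round $k$, the Nash-UCB algorithm of Cui et al. computes estimates $\hat r_i^k$ and bonuses $b_i^k$ from the earlier rounds. It then plays a pure $1/K$-approximate equilibrium $\mathbf a^k$ of the payoffs $Q_i^k=\hat r_i^k+b_i^k$. In both versions below, $Q^k$ is a congestion game up to a term common to all players. It therefore has a potential, and $\mathbf a^k$ exists.

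**Semi-bandit Feedback.** Let $N^k(f,n)$ count the earlier rounds in which $f$ had load $n$. The estimate $\hat r_i^k$ adds up the empirical facility means, taken as $0$ when there are no data. The bonus is
$$b_i^k(\mathbf a)=\sum_{f\in a_i}\sqrt{\frac{\iota}{N^k(f,n^f(\mathbf a))\vee1}}.$$

**Bandit Feedback.** Let $D=mF$. Write $r_i(\mathbf a)=\langle A_i(\mathbf a),\theta\rangle$, where $\theta=(r^f(n))_{f,n}\in[0,1]^D$ and $A_i(\mathbf a)$ indicates the pairs $(f,n^f(\mathbf a))$ with $f\in a_i$. Ridge regression with regularizer $1$ gives an estimate $\hat\theta^k$ and a regularized design matrix $\Lambda_k$. Set
$$\hat r_i^k(\mathbf a)=\langle A_i(\mathbf a),\hat\theta^k\rangle,\qquad b_i^k(\mathbf a)=\sqrt{\beta_k}\,\max_j\|A_j(\mathbf a)\|_{\Lambda_k^{-1}},$$
where $\sqrt{\beta_k}=\sqrt D+\sqrt{FD\log(1+k)+F\iota}$.

Cui et al. enter all $m$ rewards of each round into the regression. This can count a single random draw $m$ times, and Appendix B.2 shows that their bound then fails. We enter only the reward of one player $j$ who maximizes $\|A_j(\mathbf a^k)\|_{\Lambda_k^{-1}}$.

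**Theorem 2.** *With probability at least $1-\delta$, Nash-UCB has Nash regret $\widetilde O(F\sqrt{mK})$ under semi-bandit feedback. Under bandit feedback, with one observation entered per round, the same holds with the bound $\widetilde O(mF^{3/2}\sqrt K)$.*

The proof is in Appendix B.1.

## 6 Conclusion

The guarantee for Frank–Wolfe with exploration rests on three facts: lazy players rarely move together, a greedy action is good on average, and bounded losses concentrate. We leave open whether this algorithm can beat the rate $T^{4/5}$.

## A Analysis for Algorithm 1

### A.1 Lazy Updates and Greedy Losses

**Lemma 1.** *Let $\pi,\sigma$ be product policies, let $\eta\in[0,1]$, and put $\pi_i'=(1-\eta)\pi_i+\eta\sigma_i$. Then*
$$\Phi(\pi')-\Phi(\pi)\ge\eta\sum_{i=1}^m\big(V_i^{\sigma_i,\pi_{-i}}-V_i^\pi\big)-m^2F\eta^2.$$

*Proof.* Switch the players from $\pi$ to $\pi'$ in order. By (1), the $i$-th switch changes $\Phi$ by $\eta$ times player $i$'s gain from playing $\sigma_i$ instead of $\pi_i$ against the opponents $(\pi'_{<i},\pi_{>i})$.

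The law of these opponents is a mixture that gives $\pi_{-i}$ weight $(1-\eta)^{i-1}\ge1-(i-1)\eta$. Against any opponents the gain lies in $[-F,F]$. So the gain is at least $V_i^{\sigma_i,\pi_{-i}}-V_i^\pi-2F(i-1)\eta$. Sum over $i$. ∎

Let $\mathbb E_k$ denote expectation given the history before episode $k$. Define the loss of the greedy choice by
$$\ell_i^k=\max_{a\in\mathcal A_i}V_i^{a,\pi^k_{-i}}-V_i^{\tilde\pi_i^{k+1},\pi^k_{-i}}\in[0,F].$$

**Lemma 2.** *If $\pi_i^k\ge\lambda\rho_i$ entrywise with $\lambda>0$, then $\mathbb E_k\,\ell_i^k\le2FB/\sqrt{\lambda\tau}$.*

*Proof.* Given the history, the $\tau$ rounds of the episode are i.i.d. The players randomize independently, so given $a^t=a$, the draw of a facility $f\in a$ has mean
$$\theta_f=\mathbb E_{\mathbf a_{-i}\sim\pi_{-i}^k}\,r^f\big(1+n^f(\mathbf a_{-i})\big).$$
Thus the total reward has conditional mean $g(a)=\sum_{f\in a}\theta_f$. Since $\tilde\pi_i^{k+1}$ maximizes $\hat g$,
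$$\ell_i^k\le\max_a(\hat g-g)(a)-\min_a(\hat g-g)(a).\tag{3}$$

*Semi-bandit feedback.* For each available facility, $\hat\theta_f$ has mean $\theta_f$ and variance at most $1/(p_f\tau)\le2F/(\lambda\tau)$. The right side of (3) is at most $\sum_f|\hat\theta_f-\theta_f|$, whose mean is therefore at most $F\sqrt{2F/(\lambda\tau)}$.

*Bandit feedback.* We use the bound of Kiefer and Wolfowitz (1960): $\phi(a)^\top\Sigma(\rho_i)^{-1}\phi(a)\le\dim W\le F$ for all $a$. To verify it, let $\mu$ maximize $\log\det\Sigma(\mu)$. The derivative toward the point mass at $a$ is $\phi(a)^\top\Sigma(\mu)^{-1}\phi(a)-\dim W$, and this must be nonpositive. So $\mu$ satisfies the bound, and hence so does the minimizer $\rho_i$.

Put $\psi(a)=\Sigma(\pi_i^k)^{-1/2}\phi(a)$. Then $\mathbb E_k\,\psi(a^t)\psi(a^t)^\top=I_W$. Also $\|\psi(a)\|^2\le F/\lambda$, because $\Sigma(\pi_i^k)\succeq\lambda\Sigma(\rho_i)$.

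As $g$ is linear in $\phi$, we have $g=\langle\psi,w\rangle$ for some $w\in W$. By definition $\hat g=\langle\psi,\hat w\rangle$, where $\hat w=\frac1\tau\sum_ty^t\psi(a^t)$. Each term $y^t\psi(a^t)$ has mean $\mathbb E_k[\psi(a^t)\psi(a^t)^\top]w=w$ and mean squared norm at most $F^2\operatorname{tr}I_W\le F^3$. By (3) and Cauchy–Schwarz,
$$\mathbb E_k\,\ell_i^k\le2\sqrt{\frac F\lambda}\;\mathbb E_k\|\hat w-w\|\le2\sqrt{\frac F\lambda}\sqrt{\frac{F^3}{\tau}}=\frac{2F^2}{\sqrt{\lambda\tau}}.\qquad∎$$

### A.2 Regret Analysis

*Proof of Theorem 1.* For now let the parameters be arbitrary. Let $\lambda>0$ be a constant such that $\pi_i^k\ge\lambda\rho_i$ for all $i$ and all $k\ge2$. By step 4, $\lambda=\gamma$ always qualifies. Put $X_k=\frac1{mF}\sum_i\ell_i^k\in[0,1]$.

**Step 1: Telescoping.** By (2), the policy $\sigma_i^k$ earns within $\ell_i^k+\alpha F$ of a best response to $\pi_{-i}^k$. So Lemma 1 gives
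$$\Phi(\pi^{k+1})-\Phi(\pi^k)\ge\eta\big[G(\pi^k)-mF(X_k+\alpha+m\eta)\big].$$
Summed over $k$, the left side is at most $mF$.

**Step 2: Concentration.** Let $c=4B/\sqrt{\lambda\tau}$. Since $e^x\le1+2x$ on $[0,1]$, Lemma 2 gives $\mathbb E_k\,e^{X_k}\le1+c\le e^c$ for $k\ge2$. Together with $X_1\le1$, this yields $\mathbb E\exp(\sum_kX_k)\le e^{1+Kc}$. By Markov's inequality, $\sum_kX_k\le Kc+\log(e/\delta)$ with probability at least $1-\delta$. On this event, Step 1 gives
$$\frac1{mF}\sum_{k=1}^KG(\pi^k)\le\frac1\eta+Km\eta+K\alpha+\frac{4KB}{\sqrt{\lambda\tau}}+\log(e/\delta).\tag{4}$$

**Step 3: Parameters.** Now take the parameters of the theorem, so that $T=K^3$. If $B>m\sqrt K$, the trivial bound $FT\le FB\,T^{5/6}$ suffices. Otherwise $\gamma\le\nu\le1$, so $\nu\le\eta\le2\nu$ and $\alpha\le1/\sqrt K$. With $\lambda=\gamma$, the first four terms on the right of (4) total at most
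$$\Big(\frac mB+2B+1+4\sqrt{mB}\Big)\sqrt K\le4(m+B)\sqrt K.$$
Multiply by $mF\tau$, and use $\tau\sqrt K=T^{5/6}$ and $\tau=T^{2/3}$. ∎

*Proof of Corollary 1.* Since $\gamma<\eta\le1$, the weight $\nu=(\eta-\gamma)/(1-\gamma)$ is admissible. We have $\alpha=\sqrt{m/K}$ and $\tau=\lceil B^2/\alpha^3\rceil$.

Both $\pi_i^1$ and every $\sigma_i^k$ dominate $\alpha\rho_i$. By (2), so does every $\pi_i^k$, and (4) holds with $\lambda=\alpha$. The first three terms on its right each equal $K\alpha\ge1$, and the fourth is at most $4K\alpha$. Hence the Nash regret is at most $(7+\log(e/\delta))\,mF\alpha T$. Finally, $T=K\tau\le2mB^2/\alpha^5$, so $\alpha\le(2mB^2/T)^{1/5}$. ∎

## B Analysis for Nash-UCB

### B.1 Proof of Theorem 2

Suppose that $|\hat r_i^k-r_i|\le b_i^k+s$ everywhere, for some $s\ge0$. Then every deviation $a$ satisfies
$$r_i(a,\mathbf a_{-i}^k)\le Q_i^k(a,\mathbf a_{-i}^k)+s\le Q_i^k(\mathbf a^k)+s+\tfrac1K\le r_i(\mathbf a^k)+2b_i^k(\mathbf a^k)+2s+\tfrac1K.\tag{5}$$

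**Semi-bandit Feedback.** Call $f$ *bad* if, for some $n\le m$ and $1\le N\le K$, the average of its first $N$ draws at load $n$ differs from $r^f(n)$ by more than $\sqrt{\iota/N}$. By Hoeffding's inequality this has probability at most $2mKe^{-2\iota}\le\delta/K$. By Markov's inequality, with probability at least $1-\delta$ there are at most $F/K$ bad facilities. Each contributes error at most $1$, so (5) holds with $s=F/K$.

A pair $(f,n)$ visited $M$ times contributes at most $2\sqrt{\iota M}$ to $\sum_k\max_ib_i^k(\mathbf a^k)$. For each $f$, the $m$ visit counts sum to at most $K$. By Cauchy–Schwarz, the regret is at most $1+2F+4F\sqrt{\iota mK}$.

**Bandit Feedback.** We use Theorem 2 and Lemmas 10 and 11 of Abbasi-Yadkori et al. (2011). Suppose the features $x_k\in\mathbb R^D$ are predictable with $\|x_k\|^2\le F$. Suppose each observation is $\langle x_k,\theta\rangle$ plus conditionally $R$-sub-Gaussian noise, and let $\Lambda_k=I+\sum_{j<k}x_jx_j^\top$. Then with probability at least $1-\delta$, for all $k$,
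$$\|\hat\theta^k-\theta\|_{\Lambda_k}\le\|\theta\|+R\sqrt{\log\det\Lambda_k+2\log(1/\delta)}.$$
Moreover, for all $k$,
$$\sum_{j\le k}\min\{1,\|x_j\|^2_{\Lambda_j^{-1}}\}\le2\log\det\Lambda_{k+1}\le2D\log(1+kF/D).$$

With one observation per round, these results apply with $R=\sqrt F$. They give $\|\hat\theta^k-\theta\|_{\Lambda_k}\le\sqrt{\beta_k}$, so (5) holds with $s=0$. Our choice of observation makes $b_i^k(\mathbf a^k)=\sqrt{\beta_k}\,\|x_k\|_{\Lambda_k^{-1}}$. Every gap is also at most $F\le2\sqrt{\beta_K}$. The regret is therefore at most
$$1+2\sqrt{\beta_K}\sum_{k=1}^K\min\{1,\|x_k\|_{\Lambda_k^{-1}}\}\le1+2\sqrt{2\beta_KKD\log(1+K)}=\widetilde O(mF^{3/2}\sqrt K).\qquad∎$$

### B.2 Why the Regression Is Changed

Suppose all $m$ rewards enter the regression, and take $F=2$. Players $1,\dots,m-1$ must use facility 1, while player $m$ chooses $\{1\}$ or $\{2\}$. At every load, facility 1 pays a Bernoulli$(3/4)$ reward and facility 2 pays $1/2$. Each round in which player $m$ chooses $\{2\}$ has Nash gap $1/4$.

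Let $N=\lceil128(1+\log(1+K))\rceil$, $\delta=4^{-N}/2$ and $m=\lceil\log^2K\rceil$. For large $K$ we have $\iota\le m$, and hence $\beta_k\le8m(1+\log(1+K))$ for all $k\le K$. The design matrix is diagonal.

With probability $4^{-N}>\delta$, the first $N$ draws of facility 1 at load $m$ are all zero. On this event, once $\{1\}$ has been chosen $N$ times, its optimistic payoff is $\sqrt{\beta_k/(1+mN)}\le1/4$. After $n$ plays of $\{2\}$, the optimistic payoff of $\{2\}$ is at least $\frac{n}{2(n+1)}+\frac1{\sqrt{n+1}}\ge\frac12$. So $\{1\}$ is never chosen again, and the Nash regret is at least $(K-N)/4$.

For these values of $m$, $F$ and $\delta$, the bound $\widetilde O(mF^{3/2}\sqrt K)$ is $\sqrt K\,\mathrm{polylog}(K)$. It is therefore violated with probability greater than $\delta$ when $K$ is large.
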